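\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\emptyset}
\newcommand{\ve}{\varepsilon}
\newcommand{\uF}{\underline F}
\begin{document}

\title{How Much Evidence Does Mediated Learning Need?\\ Sharp Limits on Information Attrition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Investigators with no stake in the truth take turns searching a random supply of disposable evidence. Strulovici (2020) showed that none of them works if, for some $k$, the probability of having at least $k$ pieces of evidence falls below a positive threshold. This paper determines the optimal thresholds up to a factor independent of $k$. They are of order $k^{b}e^{-rk}$, where $b$ and $r$ are explicit functions of the ratio of effort cost to stakes. The result follows from a condition on the distribution of the supply that is necessary for learning, and becomes sufficient when one signal is added and stakes are raised by an arbitrarily small amount. As a consequence, a distribution is compatible with learning under some bounded stakes if and only if its tail is bounded below by a geometric sequence.
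\end{abstract}

\section{Introduction}

\subsection{Mediated Learning and Information Attrition}

A laboratory that tests a sample uses it up. If the laboratory does not care about the truth, it will run the test only if someone may later check its report. The checker needs another sample, and he needs to be checked in turn. Strulovici (2020) calls learning through such intermediaries {\em mediated learning}, and the depletion of the evidence {\em information attrition}.

Let $F^k$ be the prior probability that a case contains at least $k$ signals. Strulovici's main theorem provides positive thresholds such that nobody ever works, under any incentives within given bounds and in any equilibrium, if some $F^k$ lies below its threshold. This settles the case of a bounded supply. He also shows that geometric supplies are compatible with learning when stakes are high enough. His thresholds come from an induction by contradiction that gives no rate, so the theorem does not say whether learning is possible with, for instance, a Poisson number of signals. I am not aware of a later result that quantifies them.\footnote{Scoring a report against other reports is the principle of peer prediction (Miller, Resnick, and Zeckhauser (2005)). Srinivasan, Karger, and Chen (2023) give a sequential version. Rahman (2012) disciplines a monitor by testing him on facts that the principal already knows. These papers do not study a common stock of evidence that is depleted by effort.}

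This paper finds the best thresholds up to a constant factor. Let $c$ be the cost of effort, $\lambda$ the probability that effort uncovers a signal when one exists, and $W$ the range of possible payoffs. Put $\kappa=c/(\lambda W)$ and suppose that $\kappa<1$. The optimal $k$-th threshold is of order
\[
k^{\frac{3r}{2(v-1)}}\,e^{-rk},\qquad\text{where}\quad ve^{1-v}=\kappa,\quad v>1,\quad r=\frac{1-\kappa}{\kappa}\,v .
\]
No assumption is added to the original model, and the equilibria that attain this order lie within it.

\subsection{Core Argument}

An agent who works must expect two things. First, a signal must remain with probability at least $\kappa$. Second, his search must be followed by another search with probability at least $\kappa$.

The second requirement limits how selectively an investigation can proceed. The best way to keep the public optimistic is to continue after a search only in the fraction $\kappa$ of cases in which the most evidence remains. Given a search and continuation, the probability that $k$ signals remain is then $\min\{F^{k+1}/\kappa,1\}$. If searches are rare and cannot be told apart from shirking, the public belief moves gradually toward this value:
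\begin{equation}\label{eq-flow}
\frac{d}{dt}F^k(t)=\min\left\{\frac{F^{k+1}(t)}{\kappa},\,1\right\}-F^k(t),\qquad F^k(0)=F^k,\qquad k\geq1 .
\end{equation}
Call \eqref{eq-flow} the {\em attrition equation}. Since every worker needs a successor, this reasoning suggests that learning is possible only if $F^1(t)\geq\kappa$ forever. Theorem~\ref{th-char} confirms this and gives a converse at the price of one signal.

\subsection{Analytical Challenge}

An arbitrary equilibrium need not resemble \eqref{eq-flow}. Its beliefs may jump and branch, and effort may be spread thinly over very long stretches. The proof builds an auxiliary continuous-time Markov chain on the histories at which someone may work. The rates are chosen so that the average belief along the chain is dominated by the solution of \eqref{eq-flow}.

The converse faces a different problem. Effort must be hidden while the investigation lasts, yet it must be rewarded in the end. In the equilibrium constructed here, each agent announces a detail of the case. A worker reads it from the evidence and a shirker guesses it. The two look alike until the final report says which details were right.

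The remaining task is to compute how long \eqref{eq-flow} can run on a given number of signals. This is a front propagation problem, and the power of $k$ in the thresholds is an instance of Bramson's (1978) logarithmic correction.\footnote{See Addario-Berry and Reed (2009) for branching random walks. Brunet and Derrida (2015) and Berestycki, Penington, and Tough (2025) study equations that, like \eqref{eq-flow}, are linear until they saturate. The estimate needed here is proved in Appendix~\ref{app-thr} with the random walk methods of this literature.}

\section{Implications of the Results}

\subsection{When Higher Stakes Help}

If $F^k$ decays faster than every geometric sequence, even along a subsequence, then no bounded incentives produce any effort. A Poisson supply is therefore as fatal to learning as a bounded one, however large its mean. For every other distribution, learning is possible with suitable evidence and high enough stakes.

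When there is surely one signal and the supply has an increasing hazard rate, the required stakes can be computed exactly. If $F^{k+1}/F^k$ tends to $\rho>0$, learning is possible if and only if $W\geq c/(\lambda\rho)$. Only the far tail matters, although it is rarely reached.

\subsection{The Value of Hidden Effort}\label{ssec-hidden}

One might expect each additional signal to cost a factor $\kappa$ in the thresholds. This is correct when $\lambda=1$ and agents do not randomize their effort: learning then requires $F^k\geq\kappa^k$. With randomized effort the factor is $e^{-r}$, which is much smaller. It is about $0.069$ for $\kappa=1/2$ and about $e^{-44}$ for $\kappa=1/10$. When the public cannot count the searches, it can go on believing for a long time that a small supply has not been used up. Meanwhile, the survival of the investigation makes a large supply more and more plausible.

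\subsection{Organization of Remaining Sections}

Section~\ref{sec-formal} recalls the model and states three theorems. Section~\ref{sec-disc} discusses their scope. The proofs are in the Appendix.

\section{Formal Analysis}\label{sec-formal}

\subsection{Baseline Model}

The model is the baseline model of Strulovici (2020). The evidence is a random sequence $S$ of signals from a finite set $\Sigma$. Its length $K\leq\infty$ has {\em survival function} $F=(F^k)_{k\geq1}$, where $F^k=\Pr(K\geq k)$. The sequence left at the start of round $i$ is $S_i$, with $S_1=S$.

Agent $i$ observes the history $h=(m_1,\ldots,m_{i-1})$ of reports. He privately shirks, or works at cost $c>0$. If he works and $S_i\neq\ep$, then with probability $\lambda\in(0,1]$ he discovers an element of $S_i$, which is removed. Otherwise he finds nothing. A {\em discovery rule} gives the probability of each element being the one discovered. As in the original model, it may depend arbitrarily on $i$ and $S_i$. The agent then sends a public report $m_i$ from a finite set $M$. Both decisions may be randomized.

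Agents are non-ethical: $i$'s utility, gross of the effort cost, is a measurable function $V_i(m_1,m_2,\ldots)\in[-P,R]$ of the reports alone. Equilibrium means weak Perfect Bayesian Equilibrium with a common prior. An equilibrium is {\em informative} if some agent works with positive probability.

Fix the parameters $(P,R,c,\lambda)$ and let
\[
W=P+R,\qquad \kappa=\frac{c}{\lambda W}.
\]
We assume that $\kappa<1$.\footnote{The other cases are degenerate. If $\kappa>1$, Lemma~\ref{lem-ic} rules out informative equilibria. If $\kappa=1$, the proofs of Theorem~\ref{th-char}(i) and Lemma~\ref{lem-pure} remain valid. They show that $F$ is feasible if and only if $K=\infty$ almost surely, because $F^1(t)\equiv1$ in \eqref{eq-flow} forces $F^k(t)\equiv1$ for all $k$.} An {\em instance} consists of the sets $\Sigma$ and $M$, the distribution of $S$, the discovery rule, and the functions $V_i$.

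\begin{definition}
A survival function is {\bf feasible} if some instance with this survival function has an informative equilibrium. The {\bf optimal thresholds} are $\uF^k=\inf\{F^k: F\text{ is feasible}\}$.
\end{definition}

Thus $\uF^k$ is the largest number such that $F^k<\uF^k$ guarantees that all equilibria are uninformative. Theorem~1 of Strulovici (2020) is the statement that $\uF^k>0$ for every $k$.

\subsection{Main Results}

The attrition equation has a unique solution in the space of bounded sequences (Appendix~\ref{app-prelim}).

\begin{definition}
A survival function is {\bf $\kappa$-viable} if the solution of \eqref{eq-flow} satisfies $F^1(t)\geq\kappa$ for all $t\geq0$.
\end{definition}

\begin{theorem}\label{th-char}
\begin{enumerate}
\item[(i)] Every feasible survival function is $\kappa$-viable.
\item[(ii)] If the survival function of $K$ is $\kappa'$-viable for some $\kappa'\in(\kappa,1)$, then the survival function of $K+1$ is feasible.
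\item[(iii)] The extra signal in (ii) cannot be dropped. For all $\rho>\kappa$ close enough to $\kappa$, the survival function $F^k=\rho^k$ is $\rho$-viable but not feasible.
\end{enumerate}
\end{theorem}

Theorem~\ref{th-char} reduces a question about all evidence structures, incentives, and equilibria to a deterministic equation. Analyzing this equation gives the thresholds.

\begin{theorem}\label{th-thr}
Let $v>1$ solve $ve^{1-v}=\kappa$ and let $r=v(1-\kappa)/\kappa$.
\begin{enumerate}
\item[(i)] If $F^k<\kappa(1-\kappa)e^{-rk}$ for some $k\geq1$, no equilibrium is informative.
\item[(ii)] There is a constant $C$, depending only on $\kappa$, such that for all $k\geq1$
\[
C^{-1}\,k^{\frac{3r}{2(v-1)}}\,e^{-rk}\ \leq\ \uF^k\ \leq\ C\,k^{\frac{3r}{2(v-1)}}\,e^{-rk}.
\]
\end{enumerate}
\end{theorem}

In two settings the necessary and sufficient conditions coincide. Say that $F$ has an {\em increasing hazard rate} if $F^{k+1}/F^k$ is nonincreasing in $k\geq 1$, with $0/0=0$.

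\begin{theorem}\label{th-exact}
\begin{enumerate}
\item[(i)] Fix $c$ and $\lambda$. A survival function $F$ is feasible for some finite $P$ and $R$ if and only if there is $\rho>0$ such that $F^k\geq\rho^k$ for all $k\geq1$.
\item[(ii)] Fix all parameters. Suppose that $F^1=1$ and that $F$ has an increasing hazard rate. Then $F$ is feasible if and only if $F^{k+1}\geq\kappa F^k$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec-disc}

The impossibility results use only optimality on the equilibrium path, so they hold for all Bayesian Nash equilibria. Their proofs also allow countably many signals and messages.

The possibility results choose the evidence structure along with the incentives. This is the relevant notion of sharpness for thresholds that must hold across all instances. A particular evidence structure may require much more evidence. The constructions also rely on indifference, and no robustness to payoff shocks is claimed. The extension to witnesses in Strulovici (2020) is not treated here.

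Theorem~\ref{th-char} leaves open the feasibility of some viable distributions, namely those within its margin of one signal and arbitrarily small extra stakes. The constant factor in Theorem~\ref{th-thr} is also not identified.

\appendix

\section{Proof of Theorem~\ref{th-char}}

\subsection{Preliminary Results}\label{app-prelim}

Let $\phi(x)=\min\{x/\kappa,1\}$. This function is nondecreasing, concave, and Lipschitz. Hence \eqref{eq-flow} has a unique global solution in $\ell^\infty$, characterized by
\begin{equation}\label{eq-int}
F^k(t)=e^{-t}F^k+\int_0^te^{-(t-s)}\phi(F^{k+1}(s))\,ds .
\end{equation}
Consider continuous functions $U^k(t)$ that are bounded uniformly in $k$ on bounded time intervals. Call $U$ a {\em subsolution} if
\[
U^k(t)\leq e^{-t}F^k+\int_0^te^{-(t-s)}\phi(U^{k+1}(s))\,ds\qquad\text{for all $k$ and $t$,}
\]
and a {\em supersolution} if the reverse inequalities hold.

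\begin{lemma}\label{lem-comp}
Subsolutions lie below $F(t)$ and supersolutions lie above it.
\end{lemma}

\begin{proof}
For a subsolution, $d(t)=\sup_k(U^k(t)-F^k(t))^+$ satisfies $d(t)\leq\kappa^{-1}\int_0^td(s)\,ds$. Gronwall's inequality gives $d=0$. The other case is symmetric.
\end{proof}

In particular, the solution is monotone in the initial condition. Comparing it with the constant solutions $0$ and $1$ and with the shifted solution $(F^{k+1}(t))_k$ shows that $F(t)$ is a survival function for each $t$. Moreover, for any $C,\rho>0$,
\begin{equation}\label{eq-geo}
F^k\leq C\rho^k\ \text{ for all $k$}\quad\Longrightarrow\quad F^k(t)\leq C\rho^ke^{(\rho/\kappa-1)t}\ \text{ for all $k$ and $t$},
\end{equation}
because $\phi(x)\leq x/\kappa$ makes the last expression a supersolution.

Now fix an informative equilibrium. Attach to each round an independent coin, unobserved by the agents, that succeeds with probability $\lambda$. Say that a {\em search} occurs if the agent works and the coin succeeds. A signal is discovered exactly when a search occurs and $S_i\neq\ep$.

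Starting from any history $h$, the law of the reports and decisions up to the next search does not depend on the remaining evidence. The probability $z_h$ that some search occurs at or after $h$ is therefore the same whatever evidence remains. Let $u(m,S')$ be the expected gross utility of the agent at $h$ if he reports $m$ and leaves the sequence $S'$. The part of this expectation that comes from paths with no later search does not depend on $S'$. Writing $hm$ for $h$ followed by $m$, we obtain
\begin{equation}\label{eq-osc}
|u(m,S')-u(m,S'')|\leq Wz_{hm}\qquad\text{for all $S',S''$.}
\end{equation}

Call $h$ {\em active} if it is reached with positive probability and the probability $g_h$ of a search at $h$ is positive. If $h$ is a history at round $i$, let $F_h^k=\Pr(|S_i|\geq k\mid h)$. A {\em successor} of an active $h$ is an active $h'$ that strictly extends $h$, with no active history in between. For each successor, define
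\begin{align*}
\alpha(h,h')&=\Pr(\text{no search at $h$, and $h'$ is reached}\mid h),\\
p(h,h')&=\Pr(\text{$h'$ is reached}\mid h,\text{ search at $h$}),\\
q^k(h,h')&=\Pr(\text{$h'$ is reached, and $|S_i|\geq k+1$}\mid h,\text{ search at $h$}).
\end{align*}
The arguments $(h,h')$ are omitted when clear. No evidence is removed strictly between $h$ and $h'$, and whether a search occurs at $h$ is independent of $S_i$ given $h$. Bayes' rule and the definition of $z$ thus give
\begin{equation}\label{eq-bayes}
(\alpha+g_hp)\,F^k_{h'}=\alpha F^k_h+g_hq^k,\qquad\qquad z_h=g_h+\sum_{h'}\alpha\,z_{h'} .
\end{equation}
Let $\bar p_h=\sum_{h'}p\,z_{h'}$ and $\bar q_h^k=\sum_{h'}q^kz_{h'}$. Thus $\bar p_h$ is the probability that a search at $h$ is followed by another one. At most one successor is reached, so
\begin{equation}\label{eq-q}
\bar q^k_h\leq\min\{\bar p_h,\,F_h^{k+1}\}.
\end{equation}

The first part of the next lemma is Lemma~1 of Strulovici (2020), sharpened by the factor $\lambda$.

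\begin{lemma}\label{lem-ic}
At every active history, (a) $F^1_h\geq\kappa$, and (b) $\bar p_h\geq\bar q^1_h+F^1_h(\bar p_h-\bar q_h^1)\geq\kappa$.
\end{lemma}

\begin{proof}
All distributions are conditional on $h$. Let $m^0$ be the agent's report after working and finding nothing, drawn independently of $S_i$. Let $(m^1,S')$ be his report and the remaining sequence after a search. Working yields the gross utility
\[
(1-\lambda)\,\E u(m^0,S_i)+\lambda\,\E u(m^1,S'),
\]
which must exceed the utility of any shirking strategy by at least $c$.

(a) Shirking and reporting $m^0$ yields $\E u(m^0,S_i)$. When $S_i=\ep$ we may take $(m^1,S')=(m^0,S_i)$. Hence $c\leq\lambda WF_h^1$.

(b) A shirker can draw his report from the distribution of a worker's report. This yields $(1-\lambda)\E u(m^0,S_i)+\lambda\E u(m^1,\tilde S)$, where $\tilde S$ is a copy of $S_i$ that is independent of $(m^1,S')$. By \eqref{eq-osc},
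\[
c\leq\lambda W\,\E\big[z_{hm^1}\ind\{S'\neq\ep\text{ or }\tilde S\neq\ep\}\big]=\lambda W\big(\bar q^1_h+F^1_h(\bar p_h-\bar q^1_h)\big).
\]
The equality uses $\E z_{hm^1}=\bar p_h$ and $\E[z_{hm^1}\ind\{S'\neq\ep\}]=\bar q^1_h$. The first inequality in (b) holds because $F^1_h\leq1$.
\end{proof}

\subsection{Proof of Part (i)}\label{app-nec}

Define a continuous-time Markov chain $(H_t)$ on the countable set of active histories. From $h$, it moves to each successor $h'$ in two ways:
\[
\text{by a {\em search jump}, at rate }\ \frac{p\,z_{h'}}{\bar p_h};\qquad\text{by an {\em idle jump}, at rate }\ \frac{\alpha\,z_{h'}}{g_h\bar p_h}.
\]
Search jumps have total rate $1$. By \eqref{eq-bayes}, the total rate of all jumps is $\Lambda_h=1+(z_h-g_h)/(g_h\bar p_h)$. These rates are finite but need not be bounded.

\begin{lemma}\label{lem-explode}
From any initial state, the chain almost surely makes finitely many jumps in finite time.
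\end{lemma}

\begin{proof}
Let $s_h=g_h/z_h\in(0,1]$. The probability that the jump from $h$ is idle is
\[
\iota_h=\frac{1-s_h}{1-s_h+s_h\bar p_h}\leq\frac{1-s_h}{1-(1-\kappa)s_h}\leq(1-s_h)^\kappa,
\]
by Lemma~\ref{lem-ic}(b) and the inequality $(1-s)^{1-\kappa}\leq1-(1-\kappa)s$. Given that the jump is idle, it leads to $h'$ with probability $N(h,h')=\alpha z_{h'}/(z_h-g_h)$. If $z_h=g_h$, let $N(h,\cdot)$ be any distribution.

Let $h_0,h_1,\ldots$ follow the kernel $N$. By Jensen's inequality, the probability that the first $n$ jumps of $H$ from $h_0$ are all idle is
\[
\E\prod_{l<n}\iota_{h_l}\leq\Big(\E\prod_{l<n}(1-s_{h_l})\Big)^\kappa
=\Big(\frac1{z_{h_0}}\sum_{h_1,\ldots,h_n}z_{h_n}\prod_{l<n}\alpha(h_l,h_{l+1})\Big)^\kappa .
\]
The last sum is the equilibrium probability, given $h_0$, that no search occurs at the first $n$ active histories visited but one occurs later. These events decrease to the empty set, so the sum tends to $0$.

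The sequence of jumps therefore contains infinitely many search jumps almost surely. A jump from $h$ is a search jump with probability $1/\Lambda_h$. By L\'evy's conditional Borel--Cantelli lemma, the sum of $1/\Lambda_h$ over the visited states is almost surely infinite. Given these states, the holding times are independent exponential variables with means $1/\Lambda_h$, so their sum is also infinite.
\end{proof}

Let $\mathcal L$ be the generator of the chain. By \eqref{eq-bayes},
\begin{equation}\label{eq-gen}
\mathcal LF^k_h=\sum_{h'}\frac{(\alpha+g_hp)z_{h'}}{g_h\bar p_h}\,(F^k_{h'}-F^k_h)
=\sum_{h'}\frac{z_{h'}(q^k-pF^k_h)}{\bar p_h}=\frac{\bar q^k_h}{\bar p_h}-F^k_h .
\end{equation}
This lies in $[-1,1]$. By \eqref{eq-q} and Lemma~\ref{lem-ic}(b), it is at most $\phi(F_h^{k+1})-F_h^k$.

Start the chain at any active $h_0$ and let $\bar F^k(t)=\E F^k_{H_t}$. Apply Dynkin's formula up to the $n$-th jump and let $n\to\infty$. Lemma~\ref{lem-explode} and bounded convergence give
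\begin{equation}\label{eq-dynkin}
\bar F^k(t)=F^k_{h_0}+\int_0^t\E\big[\mathcal LF^k_{H_s}\big]\,ds .
\end{equation}
So $\bar F^k$ is Lipschitz. By concavity of $\phi$, its derivative is almost everywhere at most $\phi(\bar F^{k+1})-\bar F^k$. Multiplying by $e^t$ and integrating shows that $\bar F$ is a subsolution for the initial condition $F_{h_0}$. Lemma~\ref{lem-ic}(a) gives $\bar F^1(t)\geq\kappa$ for all $t$. By Lemma~\ref{lem-comp}, $F_{h_0}$ is $\kappa$-viable.

Finally, take $h_0$ to be a shortest active history. Nobody has worked before it, so $F_{h_0}=F$. \qed

\medskip
The claim about nonrandom effort in Section~\ref{ssec-hidden} follows from the same computation. If $g_h=1$ at every active history, there are no idle jumps. By \eqref{eq-gen}, the expectation of $F^k$ after one jump from $h$ is then $\bar q_h^k/\bar p_h\leq F_h^{k+1}/\kappa$. After $k-1$ jumps, Lemma~\ref{lem-ic}(a) gives $\kappa\leq F^k/\kappa^{k-1}$. Lemma~\ref{lem-pure} below attains $F^k=\kappa^{k-1}$ without randomization.

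\subsection{Proof of Part (ii)}

In this subsection, $F$ is the survival function of $K$, and $F(t)$ solves \eqref{eq-flow} with $\kappa'$ in place of $\kappa$.

\paragraph{Step 1: Discretization.} Choose $\beta\in(\kappa,\kappa')$ and $\delta\in(0,1)$ such that $p=(1-\delta)\beta>\kappa$. For $\Delta>0$, let $b=1-e^{-\Delta}$ and define $g\in(0,1)$ by $b=gp/(1-g+gp)$. Take $\Delta$ so small that $e^{\Delta/\kappa'}\leq\kappa'/\beta$ and $g<\lambda$. Define survival functions by $\hat F_1=F$ and
\begin{equation}\label{eq-euler}
\hat F^k_{i+1}=(1-b)\hat F^k_i+b\min\{\hat F^{k+1}_i/\beta,\,1\}.
\end{equation}
Equation \eqref{eq-flow} implies $\frac{d}{dt}F^k(t)\leq F^k(t)/\kappa'$. Hence $F^{k+1}(t+s)/\kappa'\leq F^{k+1}(t)/\beta$ for $s\in[0,\Delta]$, and \eqref{eq-int} yields
\[
F^k(t+\Delta)\leq(1-b)F^k(t)+b\min\{F^{k+1}(t)/\beta,\,1\}.
\]
By induction, $\hat F_i\geq F((i-1)\Delta)$. In particular, $\hat F^1_i\geq\kappa'>\beta$ for all $i$.

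Let $\pi_i$ be the distribution on $\{0,1,\ldots,\infty\}$ with survival function $\hat F_i$. Select its upper $\beta$-quantile: choose $\chi_i(n)\in[0,1]$ such that $\chi_i(0)=0$ and
\begin{equation}\label{eq-chi}
\sum_{k\leq n\leq\infty}\pi_i(n)\chi_i(n)=\min\{\hat F^k_i,\beta\}\qquad\text{for all $k\geq1$.}
\end{equation}

Next choose $\eta\in(0,1/3)$ with $p(1-2\eta)\geq\kappa(1+\eta)$. Then choose positive integers $L$, $D$, $B$, in this order, such that
\begin{equation}\label{eq-param}
(1-\delta)^L\leq\eta,\qquad\frac{\Pr(\mathrm{Bin}(D-1,g)<L)}{(1-g+gp)^{D-1}}\leq\frac{p\eta}2,\qquad\frac LB\leq\frac\eta2 .
\end{equation}
The middle condition holds for large $D$ because its numerator is at most $LD^L(1-g)^{D-L}$.

\paragraph{Step 2: Evidence and strategies.} Let $G$ be independent of $K$, with $\Pr(G\geq j)=(1-\delta)^j$ for $j\geq0$, and let $J=\min\{K,G\}$. The sequence $S$ consists of $J$ {\em clues}, then one {\em key}, then $K-J$ {\em blanks}. Its length is $K+1$.

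A clue is a vector with one coordinate for each residue modulo $D$. All coordinates of all clues are independent and uniform on $\{1,\ldots,B\}$. The key is the list of the last $\min\{L,J\}$ clues. A blank is a fixed symbol. The signal space is thus finite.

A discovery in round $i$ yields the first element of $S_i$ with probability $\chi_i(|S_i|-1)$, and the key otherwise. If the key has been removed, it yields the first element.

A message is either a {\em detail} in $\{1,\ldots,B\}$ or a {\em closing report}, which is a list of at most $L$ possible clues. A history is {\em open} if it contains no closing report. At an open history, agent $i$ works with probability $g/\lambda$ and reports as follows.
\begin{itemize}
\item If he finds a clue, he reports its coordinate $i\bmod D$.
\item If he finds the key, he sends it as a closing report.
\item If he shirks, or finds nothing when $\lambda<1$, he reports a uniformly random detail.
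\item If he finds a blank, or finds nothing when $\lambda=1$, he closes with the empty list. These events are off path, and he then believes that the key has been removed.
\end{itemize}
At all other histories, agents shirk and send a fixed message.

\paragraph{Step 3: Beliefs.} Under these strategies, the rounds in which clues and the key are discovered depend neither on the values of the clues nor on the details reported. Given $K$, $G$, and these rounds, the reported details are guesses or coordinates of distinct clues, so they are independent and uniform. Thus every open history is on path. About $K$, $G$, and the rounds of discovery, it reveals only that the key has not been found.

Let $f$ be the number of clues removed before round $i$. We claim that, given an open history, $K-f$ has law $\pi_i$, and $G-f$ is independent of $K-f$ and has the law of $G$. This holds for $i=1$. Suppose that it holds for $i$. The first element of $S_i$ is a clue if and only if $K-f\geq1$ and $G-f\geq1$. By \eqref{eq-chi}, a search finds a clue with probability $(1-\delta)\beta=p$. The history therefore stays open with probability $1-g+gp$. Given that it does, the updated value of $K-f$ is at least $k$ with probability
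\[
\frac{(1-g)\hat F^k_i+g(1-\delta)\min\{\hat F^{k+1}_i,\beta\}}{1-g+gp}=\hat F^k_{i+1}.
\]
The statement about $G-f$ carries over because $G$ is memoryless. This proves the claim.

\paragraph{Step 4: Confirmation.} Say that $i$'s detail is {\em confirmed} if it equals coordinate $i\bmod D$ of some vector in the first closing report. Fix an open history $h$ at round $i$, and let later agents follow their strategies. We show:
\begin{enumerate}
\item[(a)] If $i$ finds a clue and reports as prescribed, he is confirmed with probability at least $1-\eta$.
\item[(b)] If $i$ finds a clue and reports another detail, or shirks and reports any detail, he is confirmed with probability at most $\eta$.
\item[(c)] If the key is absent from $S_{i+1}$, a detail reported by $i$ is never confirmed.
\end{enumerate}
Statement (c) holds because later agents can then close only with the empty list. If instead the key remains and the history stays open, the key is almost surely found and is the first closing report, since $J<\infty$.

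For (a), the clue found by $i$ is missing from the key only if $G-(f+1)\geq L$. This has conditional probability $(1-\delta)^L\leq\eta$.

For (b), let $E$ be the event that one of the last $L$ clues removed before round $i$ was discovered in a round congruent to $i$ modulo $D$. This requires $i>D$ and fewer than $L$ searches in rounds $i-D+1,\ldots,i-1$. While the history is open, searches occur independently with probability $g$. A history that is open at round $i-D+1$ is still open at round $i$ with probability $(1-g+gp)^{D-1}$. Hence \eqref{eq-param} gives $\Pr(E\mid h)\leq p\eta/2$. A search finds a clue with probability $p$, and the value of this clue is independent of $E$. So $E$ has probability at most $\eta/2$ even after $i$ has seen a clue.

Outside $E$, consider the clues listed in the key, other than one found by $i$. None of their coordinates $i\bmod D$ has been reported. Given $i$'s information, $K$, $G$, and the rounds of discovery, these coordinates are uniform. They match a given detail with probability at most $L/B\leq\eta/2$. This proves (b).

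\paragraph{Step 5: Payoffs.} Let $\ell(h,d)\leq\eta$ be the probability that detail $d$ is confirmed when the agent shirks at $h$. Let $V^0=-P+\eta W/(1+\eta)$. An agent who reports a detail at an open history $h$ receives
\[
V_i=V^0+A(h)\big(\ind\{\text{$m_i$ is confirmed}\}-\ell(h,m_i)\big).
\]
In every other case he receives $V^0$. Here $A(h)=c/\Gamma(h)$, where
\[
\Gamma(h)=\lambda p\ \E\big[\ind\{\text{$m_i$ is confirmed}\}-\ell(h,m_i)\ \big|\ h,\text{ $i$ finds a clue}\big]
\]
is computed under the prescribed strategies. By Step~4, $\Gamma(h)\geq\lambda p(1-2\eta)$. Hence
\[
0<A(h)\leq\frac{\kappa W}{p(1-2\eta)}\leq\frac W{1+\eta},
\]
and $V_i$ takes values in $[-P,R]$.

A shirker expects $V^0$ from every message. So does a worker who finds nothing when $\lambda<1$: he knows that $S_i\neq\ep$, so his failure is uninformative. A worker who finds a clue expects at least $V^0+A(h)(1-2\eta)$ from the prescribed report, and at most $V^0+A(h)\eta$ from any other. Since $\eta<1/3$, he reports as prescribed. An agent who finds the key, or believes that it is gone, can get at most $V^0$ by (c), and gets $V^0$ by closing.

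Working therefore yields $V^0+A(h)\Gamma(h)-c=V^0$, and the agent is willing to randomize. At histories that are not open, his gross utility is constant and shirking is optimal. The profile is an informative equilibrium. \qed

\subsection{Proof of Part (iii)}

The sequence $F^k=\rho^k$ is a stationary solution of \eqref{eq-flow} with $\rho$ in place of $\kappa$, so it is $\rho$-viable. Suppose that it is feasible along a sequence $\rho\downarrow\kappa$. For each such $\rho$, run the chain of Appendix~\ref{app-nec} from a shortest active history. Let $h=H_T$, where $T$ is independent and uniform on $[0,1]$, and let $x=\bar q^1_h/\bar p_h\in[0,1]$. All limits below are along this sequence.

By Lemma~\ref{lem-comp} and \eqref{eq-geo}, $\bar F^k(t)\leq\rho^ke^{\rho/\kappa-1}$ for $t\leq1$. Together with Lemma~\ref{lem-ic}(a), this gives $F_h^1\to\kappa$ in mean, $\bar F^1(1)\to\kappa$, and $\limsup\E F^2_h\leq\kappa^2$. By \eqref{eq-gen} and \eqref{eq-dynkin}, $\bar F^1(1)-\rho=\E x-\E F_h^1$. Hence $\E x\to\kappa$.

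By \eqref{eq-q} and Lemma~\ref{lem-ic}(b), $F_h^2-\kappa x\geq(\bar p_h-\kappa)x\geq0$. The previous paragraph shows that both of these nonnegative variables tend to $0$ in mean. Since $F_h$ is $\kappa$-viable, $F^2_h$ is bounded below by a positive constant depending only on $\kappa$; this is \eqref{eq-viable-lower} below, whose proof concerns only the attrition equation. Thus $x$ stays bounded away from $0$ with probability tending to one, and $\bar p_h\to\kappa$ in probability.

Lemma~\ref{lem-ic}(b) can be written as $\bar p_h\big(1-(1-F^1_h)(1-x)\big)\geq\kappa$. It now forces $x\to1$ in probability, which contradicts $\E x\to\kappa<1$. \qed

\section{Proof of Theorem~\ref{th-thr}}\label{app-thr}

Let $\mu=1/\kappa-1$, $\theta=1-1/v$, and $a=3/(2\theta)$. Then $\mu v=r$ and $\mu a=3r/(2(v-1))$. All constants in this appendix depend only on $\kappa$, and $C$ may change from line to line.

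\subsection{The Lifetime of a Finite Supply}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent exponential variables with mean $1$, and let $Z_n=\xi_1+\cdots+\xi_n$, with $Z_0=0$. Set $\tau_0=0$ and define $\tau_n$ recursively by
\[
\Pr(B_n)=\kappa^n,\qquad\text{where}\quad B_n=\{Z_l\geq\tau_l\text{ for all }l\leq n\}.
\]
To see that this is well defined, let $x_n(t)=\Pr(Z_n\geq t\mid B_{n-1})$ for $n\geq1$. By induction, the law of $Z_n$ given $B_{n-1}$ has a density that is positive on $(\tau_{n-1},\infty)$ and vanishes elsewhere. So the equation $x_n(\tau_n)=\kappa$ has a unique solution.

Let $X_n(t)=\Pr(Z_n\geq t\mid B_n)$ for $n\geq 0$. Then $X_n(t)=1$ if and only if $t\leq\tau_n$, and for $n\geq1$
\begin{equation}\label{eq-rec}
X_n=\phi(x_n),\qquad x_n(t)=\E X_{n-1}(t-\xi)\geq X_{n-1}(t).
\end{equation}
For $t\geq0$, this gives $x_1(t)=e^{-t}$ and $x_{n+1}(t)=e^{-t}+\int_0^te^{-(t-s)}\phi(x_n(s))\,ds$. By \eqref{eq-int}, the solution of the attrition equation for a supply of exactly $n$ signals is therefore
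\[
(x_n(t),x_{n-1}(t),\ldots,x_1(t),0,0,\ldots).
\]
Thus $\tau_n$ is the time at which its first coordinate falls to $\kappa$. We put $x_0=0$.

\begin{lemma}\label{lem-sandwich}
$\uF^k\geq\kappa(1-\kappa)e^{-\mu\tau_k}$ for $k\geq1$, and $\uF^k\leq\kappa e^{-\mu\tau_{k-2}}$ for $k\geq2$.
\end{lemma}

\begin{proof}
Let $F$ be $\kappa$-viable and let $\ve=F^k$. Add $\ve e^{\mu t}$ to every coordinate of the solution for exactly $k-1$ signals. Since $\phi(x+y)\leq\phi(x)+y/\kappa$ for $y\geq0$, the result is a supersolution for $F$. Hence $\kappa\leq x_{k-1}(t)+\ve e^{\mu t}$ for all $t\geq0$. By \eqref{eq-rec}, $\kappa=x_k(\tau_k)\geq\phi(x_{k-1}(\tau_k))$, so $x_{k-1}(\tau_k)\leq\kappa^2$. Taking $t=\tau_k$ shows that
\begin{equation}\label{eq-viable-lower}
F^k\geq\kappa(1-\kappa)e^{-\mu\tau_k}\qquad\text{for every $\kappa$-viable $F$.}
\end{equation}
Theorem~\ref{th-char}(i) gives the first claim.

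For the second, let $n=k-2$ and $\ve=\kappa e^{-\mu\tau_n}$. Let $K=\infty$ with probability $\ve$, and $K=n$ otherwise. The solution that starts from the constant sequence $\ve$ equals $\ve e^{\mu t}$ until it reaches $\kappa$ at time $\tau_n$, and it is nondecreasing. The solution for $K$ dominates both this solution and the one for exactly $n$ signals. So the survival function of $K$ is $\kappa$-viable. Moreover, $\Pr(K+1\geq k)=\ve$.

Carry out this construction with any $\kappa'\in(\kappa,1)$ in place of $\kappa$. Theorem~\ref{th-char}(ii) gives $\uF^k\leq\kappa'e^{-\mu'\tau_n'}$, where primes denote values computed at $\kappa'$. By \eqref{eq-rec}, $x_n(t)$ is continuous in $\kappa$. For $n\geq1$ it is strictly decreasing in $t$ near $\tau_n$, so $\tau_n$ is continuous in $\kappa$. Let $\kappa'\downarrow\kappa$.
\end{proof}

Chernoff's bound gives $\Pr(Z_n\geq vn)\leq(ve^{1-v})^n=\kappa^n\leq\Pr(Z_n\geq\tau_n)$. Hence $\tau_n\leq vn$, and part (i) of the theorem follows from Lemma~\ref{lem-sandwich}. Part (ii) follows from the same lemma and the next proposition.

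\begin{proposition}\label{pro-life}
$\tau_n=vn-a\log n+O(1)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{pro-life}: Lower Bound}

For $b\in[(1+v)/2,v]$, let $A_l=\{Z_j\geq bj\text{ for all }j\leq l\}$. We use the identity of Daniels (1945): the order statistics of $l$ independent uniform variables on $[0,1]$ satisfy
\[
\Pr(U_{(j)}\geq yj/l\text{ for all }j\leq l)=1-y\qquad\text{for $y\in[0,1]$.}
\]
Given $Z_{l+1}=s$, the variables $Z_1,\ldots,Z_l$ are uniform order statistics on $[0,s]$. Therefore
\[
\Pr(A_l)=\int_{bl}^\infty\Big(1-\frac{bl}s\Big)\frac{s^le^{-s}}{l!}\,ds=\frac{(bl)^{l-1}e^{-bl}}{l!}\int_0^\infty u\Big(1+\frac u{bl}\Big)^{l-1}e^{-u}\,du .
\]
The last integral lies between $1$ and $(1-1/b)^{-2}$. By Stirling's formula, $\Pr(A_l)$ is within a constant factor of $l^{-3/2}(be^{1-b})^l$, uniformly in $l\geq1$ and $b$.

Take $n$ large and $b=v-a(\log n)/n$. A Taylor expansion at $v$ gives
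\[
\log(be^{1-b})=\log\kappa+\frac{3\log n}{2n}+O\Big(\frac{\log^2n}{n^2}\Big).
\]
Also, $(l/n)\log n\leq\log l+1$ for $1\leq l\leq n$. So there is a constant $C_1\geq1$ such that
\[
\Pr(A_l)\leq C_1\kappa^l\quad\text{for }0\leq l\leq n,\qquad\qquad\Pr(A_n)\geq\kappa^n/C_1 .
\]
Let $y_l(t)=\Pr(A_l\cap\{Z_l\geq t\})/(C_1\kappa^l)$. Then $y_0\leq X_0$. For $1\leq l\leq n$, we have both $y_l\leq1$ and $y_l(t)\leq\kappa^{-1}\E y_{l-1}(t-\xi)$. Induction and \eqref{eq-rec} give $y_l\leq X_l$ for $l\leq n$. In particular, $X_n(bn)\geq C_1^{-2}$.

By \eqref{eq-rec}, $X_{l+1}\geq\phi(X_l)$. If $L$ is an integer with $\kappa^L\leq C_1^{-2}$, it follows that $X_{n+L}(bn)=1$, that is, $\tau_{n+L}\geq vn-a\log n$. Since $L$ does not depend on $n$, there is $C_2>0$ such that
\begin{equation}\label{eq-tau-lower}
\tau_n\geq vn-\psi(n)\quad\text{for all $n\geq1$,}\qquad\text{where}\quad\psi(n)=a\log n+C_2 .
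\end{equation}

\subsection{Proof of Proposition~\ref{pro-life}: Upper Bound}

Let $\Q$ be the measure under which the $\xi_l$ are independent and exponential with mean $v$. Under $\Q$, $Y_l=vl-Z_l$ is a centered random walk. The likelihood ratio of the original measure to $\Q$ for one step is $ve^{-\theta\xi}=\kappa e^{\theta(v-\xi)}$. The equation $\Pr(B_n)=\kappa^n$ thus becomes
\begin{equation}\label{eq-tilt}
\E_\Q\big[e^{\theta Y_n}\ind_{B_n}\big]=1 .
\end{equation}

The estimates in the next lemma are known; see Pemantle and Peres (1995). The short proof included here uses the method of Denisov, Sakhanenko, and Wachtel (2018).

\begin{lemma}\label{lem-ballot}
For all $n\geq1$ and $u\geq0$,
\[
\Q(-Y_l\leq u\text{ for }1\leq l\leq n)\leq\frac{C(1+u)}{\sqrt n},\qquad\Q(Y_l\leq\psi(l)\text{ for }1\leq l\leq n)\leq\frac C{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\tilde Y$ be $Y$ or $-Y$. Let $f\geq0$ be nondecreasing, and let $\sigma$ be the first $l\geq1$ such that $\tilde Y_l>f(l)$. Given $\sigma$, the overshoot $\tilde Y_\sigma-f(\sigma)$ has mean at most $v$. Indeed, the steps of $Y$ are at most $v$, while the overshoot of $-Y$ is exponential with mean $v$. Since $\E_\Q\tilde Y_{\sigma\wedge n}=0$,
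\[
\E_\Q\big[(-\tilde Y_n)^+\ind_{\sigma>n}\big]\leq\E_\Q\big[(f(n)-\tilde Y_n)\ind_{\sigma>n}\big]\leq\E_\Q f(\sigma\wedge n)+v .
\]
Both $(-\tilde Y_n)^+$ and $\ind_{\sigma>n}$ are nonincreasing functions of the independent steps of $\tilde Y$. By Harris's (1960) inequality, such functions are nonnegatively correlated. The central limit theorem gives $\E_\Q(-\tilde Y_n)^+\geq\sqrt n/C$. Therefore
\begin{equation}\label{eq-ballot}
\Q(\sigma>n)\leq C\,\frac{1+\E_\Q f(\sigma\wedge n)}{\sqrt n}.
\end{equation}
Taking $f=u$ proves the first estimate. For $f=\psi$, \eqref{eq-ballot} first gives $\Q(\sigma>n)\leq C(1+\log n)/\sqrt n$. Hence $\E_\Q\psi(\sigma)<\infty$, and a second use of \eqref{eq-ballot} proves the second estimate.
\end{proof}

We now split the walk into three blocks, as is usual for branching random walks (see A\"id\'ekon and Shi (2010)). For $n\geq3$ and $u\geq0$, let $n'=\lfloor n/3\rfloor$ and
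\[
E_u=\{Y_l\leq\psi(l)\text{ for }1\leq l\leq n,\ \text{ and }\ u\leq\psi(n)-Y_n<u+1\}.
\]
This event has three consequences.
\begin{itemize}
\item The first $n'$ steps satisfy $Y_l\leq\psi(l)$ for $1\leq l\leq n'$.
\item The last $n'$ steps satisfy $-(Y_n-Y_{n-l})\leq u+1$ for $1\leq l\leq n'$.
\item The sum of the middle steps lies in a unit interval determined by the other steps.
\end{itemize}
The blocks are independent. Lemma~\ref{lem-ballot} bounds the probabilities of the first two conditions. The middle sum is a shifted and reflected gamma variable whose density is at most $C/\sqrt n$. Hence $\Q(E_u)\leq C(1+u)n^{-3/2}$.

Let $y=\tau_n-vn+\psi(n)$, which is nonnegative by \eqref{eq-tau-lower}. On $B_n$, \eqref{eq-tau-lower} gives $Y_l\leq\psi(l)$ for $1\leq l\leq n$, and we have $\psi(n)-Y_n\geq y$. Since $e^{\theta\psi(n)}=e^{\theta C_2}n^{3/2}$, \eqref{eq-tilt} yields
\[
1\leq\sum_{j\geq0}e^{\theta(\psi(n)-y-j)}\,\Q(E_{y+j})\leq C(1+y)e^{-\theta y}.
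\]
So $y$ is bounded uniformly in $n$. This proves Proposition~\ref{pro-life} and Theorem~\ref{th-thr}. \qed

\section{Proof of Theorem~\ref{th-exact}}

Theorem~2 of Strulovici (2020) shows that geometric supplies are feasible for high enough stakes. The following construction uses the smallest possible stakes when $F^k=\rho^{k-1}$, and it applies to any larger supply.

\begin{lemma}\label{lem-pure}
If $F^{k+1}\geq\kappa^k$ for all $k\geq1$, then $F$ is feasible, with an equilibrium in pure strategies.
\end{lemma}

\begin{proof}
By stochastic dominance, there is a variable $G\leq(K-1)^+$ with $\Pr(G\geq k)=\kappa^k$ for $k\geq0$. For $j\leq K$, let the $j$-th signal be $(j\bmod2,\text{go})$ if $j\leq G$, $(j\bmod2,\text{stop})$ if $j=G+1$, and blank otherwise. Signals are discovered in order. A message is a signal or ``nothing.''

Given a history, let $f$ be the number of signals reported so far. The history is {\em open} if it does not begin with ``nothing'' and, for each $j\leq f$, the $j$-th reported signal is $(j\bmod2,\text{go})$. At an open history, the agent works and reports what he finds. Elsewhere, he shirks and reports ``nothing.'' An agent receives $R$ if he reports $((f+1)\bmod2,\text{go})$ at an open history and the next reported signal is nonblank with the parity of $f+2$. In every other case he receives $-P$.

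At an open history, the agent believes that exactly $f$ signals have been removed and that $G-f$ has the law of $G$. This agrees with Bayes' rule. Indeed, once a go signal has been found, another signal surely remains, so later reports of ``nothing'' are uninformative. If $\lambda=1$, such reports are off path and are attributed to shirking.

A shirker receives $-P$: even if he keeps the history open with a go report, the next signal discovered, if any, is signal $f+1$. A worker finds a go signal with probability $\lambda\kappa$. In that case, signal $f+2$ exists, is nonblank, and is almost surely reported next, so truthful reporting earns $R$. After any other outcome, every message earns $-P$. This is clear if he finds nothing. After a stop signal or a blank, only blanks remain. After an off-path go signal of the wrong parity, the next signal has the parity of $f+1$.

Truthful reporting is therefore optimal. The gross gain from working is $\lambda\kappa W=c$, so working is optimal as well. At histories that are not open, the agent's gross utility is constant.
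\end{proof}

\paragraph{Part (i).} Suppose that $F$ is feasible for some $P$ and $R$. Raising $R$ preserves feasibility, so we may assume that $\kappa<1$. Theorem~\ref{th-thr}(i) gives $F^k\geq\rho^k$ with $\rho=\kappa(1-\kappa)e^{-r}$. Conversely, suppose that $F^k\geq\rho^k$ for all $k$, where we may take $\rho<1$. Then $F^{k+1}\geq\rho^{2k}$ for $k\geq1$. Choose $W$ so large that $\kappa\leq\rho^2$ and apply Lemma~\ref{lem-pure}.

\paragraph{Part (ii).} If $F^1=1$ and $F^{k+1}\geq\kappa F^k$ for all $k$, Lemma~\ref{lem-pure} applies. If $F^{k+1}<\kappa F^k$ for some $k$, the increasing hazard rate implies that $F^j\leq C\rho^j$ for all $j$, for some $C$ and some $\rho\in(0,\kappa)$. By \eqref{eq-geo}, $F^1(t)\to0$. Theorem~\ref{th-char}(i) shows that $F$ is not feasible. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
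\item Addario-Berry, L., and B. Reed (2009): ``Minima in Branching Random Walks,'' {\em Annals of Probability}, 37, 1044--1079.
\item A\"id\'ekon, E., and Z. Shi (2010): ``Weak Convergence for the Minimal Position in a Branching Random Walk: A Simple Proof,'' {\em Periodica Mathematica Hungarica}, 61, 43--54.
\item Berestycki, J., S. Penington, and O. Tough (2025): ``Convergence and Front Position for an FKPP-Type Free Boundary Problem,'' arXiv:2511.23457.
\item Bramson, M. (1978): ``Maximal Displacement of Branching Brownian Motion,'' {\em Communications on Pure and Applied Mathematics}, 31, 531--581.
\item Brunet, \'E., and B. Derrida (2015): ``An Exactly Solvable Travelling Wave Equation in the Fisher--KPP Class,'' {\em Journal of Statistical Physics}, 161, 801--820.
\item Daniels, H. E. (1945): ``The Statistical Theory of the Strength of Bundles of Threads. I,'' {\em Proceedings of the Royal Society of London A}, 183, 405--435.
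\item Denisov, D., A. Sakhanenko, and V. Wachtel (2018): ``First-Passage Times for Random Walks with Nonidentically Distributed Increments,'' {\em Annals of Probability}, 46, 3313--3350.
\item Harris, T. E. (1960): ``A Lower Bound for the Critical Probability in a Certain Percolation Process,'' {\em Proceedings of the Cambridge Philosophical Society}, 56, 13--20.
\item Miller, N., P. Resnick, and R. Zeckhauser (2005): ``Eliciting Informative Feedback: The Peer-Prediction Method,'' {\em Management Science}, 51, 1359--1373.
\item Pemantle, R., and Y. Peres (1995): ``Critical Random Walk in Random Environment on Trees,'' {\em Annals of Probability}, 23, 105--140.
\item Rahman, D. (2012): ``But Who Will Monitor the Monitor?'' {\em American Economic Review}, 102, 2767--2797.
\item Srinivasan, S., E. Karger, and Y. Chen (2023): ``Self-Resolving Prediction Markets for Unverifiable Outcomes,'' arXiv:2306.04305.
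\item Strulovici, B. (2020): ``Can Society Function Without Ethical Agents? An Informational Perspective,'' arXiv:2003.05441.
\end{list}

\end{document}
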